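\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage[T1]{fontenc}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hn}{\hat n}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sB}{\mathsf{B}}

\begin{document}

\title{Gaussian phase-space localization of all low-lying states at the lowest Landau level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ trapped bosons with weak contact interactions and angular momentum $M$ at the lowest Landau level. Numerical work has indicated that the Husimi distributions of the exactly known ladder states concentrate on two-dimensional tori, while those of other eigenstates do not. We prove that localization holds for all low-lying eigenstates, with a Gaussian width that stays bounded as $N\to\infty$ at fixed $M/N$. For $M<N$, the distributions concentrate on a single torus, the optimal decay rate near it is $1/(1+\sqrt{M/N})$, and the limiting profile of the ladder state is found in closed form. For $M>N$, where the ground states are not known explicitly, we prove Gaussian localization around a surface whose dimension does not depend on $N$.
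\end{abstract}

\maketitle

\section{Introduction}

A quantum eigenstate is expected to stay close to the classical configurations that share its conserved quantities. In a field theory it is hard to say how close, since the number of directions available for spreading grows as the classical limit is approached.

Craps, De Clerck, Evnin and Pavlov \cite{CDEP} examined this question for trapped bosons at the lowest Landau level (LLL), using Husimi distributions \cite{Husimi} on the phase space of the Schr\"odinger field. They sampled a few eigenstates with 20 to 70 particles. The explicitly known `ladder' states were found to be localized around two-dimensional tori. Low excited states, and a ground state with more than one unit of angular momentum per particle, did not show this behavior.

We treat the problem analytically. We prove the localization of ladder states and find its exact asymptotic shape. We also prove that solvability is not needed for it. At any fixed angular momentum per particle, all low-lying eigenstates are localized within a distance of order 1 of a surface of fixed dimension and size $\sqrt N$, in a phase space whose dimension is of order $N$.

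The available decay estimates do not cover this situation. The semiclassical results of \cite{decay}, and the theorems on Toeplitz operators in \cite{Toeplitz}, concern a fixed number of degrees of freedom. The exponential bounds on condensate depletion in \cite{depletion} allow infinitely many modes, but concern a unique nondegenerate condensate. For the LLL itself, Lieb, Seiringer and Yngvason \cite{LSY} proved that ground-state density matrices at fixed rotation frequency converge to mixtures of classical minimizers, which does not control the width. Our tool is a maximum principle whose error term is independent of the number of modes.

\section{The LLL Hamiltonian and its ladder states}

First-order energy shifts in the LLL are the eigenvalues of \cite{CDEP,ladder}
\beq
\cH=\frac12\sum_{n+m=k+l}C_{nmkl}\,a_n^\dagger a_m^\dagger a_ka_l,\qquad C_{nmkl}=\frac{(n+m)!}{2^{n+m}\sqrt{n!m!k!l!}}.
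\eeq
This Hamiltonian commutes with $N=\sum a_n^\dagger a_n$, $M=\sum n\,a_n^\dagger a_n$ and the center-of-mass raising operator $Z=\sum\sqrt{n+1}\,a_{n+1}^\dagger a_n$. It splits into finite $(N,M)$-blocks. For $2\le M\le N$, the lowest state of a block is the ladder state \cite{BP,HV,ladder}
\beq\label{ladder}
|\psi^N_M\ra\propto P_{\rm cm}|N-M,M,0,\ldots\ra,\qquad \varepsilon^{(N,M)}=\frac{N(N-1)}2-\frac{NM}4,
\eeq
where $P_{\rm cm}=\sum_m(-1)^mZ^mZ^{\dagger m}/(m!N^m)$ projects on the kernel of $Z^\dagger$.

Phase-space points are square-summable sequences $\al=(\al_n)$. We also view them as one-particle wavefunctions $\al(z)=\sum\al_nz^n/\sqrt{n!}$. We write $\la\al,\beta\ra=\sum\bar\al_n\beta_n$ and denote the coordinate vectors by $\be_n$. The one-particle operators we need are $b=\partial_z$, $b^\dagger=z$, $\hn=b^\dagger b$ and the displacement $D(w)=e^{wb^\dagger-\bar wb}$. Three norms will be used:
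\beq
|\al|^2=\sum|\al_n|^2,\qquad \|\al\|^2=\sum(1+n)|\al_n|^2,\qquad \|\al\|_-^2=\sum\frac{|\al_n|^2}{1+n}.
\eeq

In first-quantized form, $\cH$ is the sum over pairs of the projector on zero relative angular momentum $\hat\ell=\frac12(b_1-b_2)^\dagger(b_1-b_2)$. Bosonic pairs have even $\ell$, so that, as in \cite{HV},
\beq\label{Bdef}
B\equiv\cH-\frac{N(N-1)}2+\frac{NM-ZZ^\dagger}4=\sum_{i<j}\sB_{ij},\qquad \sB=\big(\hat\ell/2-1\big)_+ ,
\eeq
where $x_+=\max(x,0)$.

From now on we fix $\mu>0$ and consider the blocks with $M=\lceil\mu N\rceil$. The letters $C,c$ denote positive constants that may change from line to line. They may depend on $\mu$ and on the rate $\kappa$ introduced below, but never on $N$ or on the eigenstate. The same applies to the $O$-notation.

\section{The classical energy valleys}

Let $\varphi_n=z^ne^{-|z|^2/2}/\sqrt{\pi n!}$ and $U_\al=\sum\al_n\varphi_n$. Note that $\sum|\varphi_n|^2=1/\pi$, and hence $\pi|U_\al|^2\le|\al|^2$. We define
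\beq
H(p,\al)=\frac12\sum C_{nmkl}\,\bar p_n\bar p_m\al_k\al_l=\pi\int\bar U_p^2\,U_\al^2\,d^2z .
\eeq
The classical energy is $H(\al)=H(\al,\al)$, a smooth convex function. The other classical charges are $|\al|^2$, $M(\al)=\la\al,\hn\al\ra$ and $Z(\al)=\la\al,b^\dagger\al\ra$. Gradients are $\nabla=\partial/\partial\bar\al$. The lowest classical energy at unit norm is
\beq\label{Emu}
\cE(\mu)=\min\{H(f):\ |f|=1,\ M(f)\le\mu\}.
\eeq
The minimum exists because the constraint set is compact.

For $\mu\le1$, set $k=\sqrt\mu$, $\gamma=\sqrt{k(1-k)}$, $E_j=D(-\gamma)\be_j$, and
\beq
u=\sqrt{1-k}\,E_0+\sqrt k\,E_1,\qquad \Theta=\{e^{i\theta+i\eta\hn}u:\ \theta,\eta\in[-\pi,\pi]\}.
\eeq
These are the one-vortex configurations of \cite{vortex}, with $M(u)=\mu$ and $Z(u)=0$. For $0<\mu<1$ one has $u_n\propto(1-\mu-n)(-\gamma)^n/\sqrt{n!}\neq0$, so $\Theta$ is a smooth embedded two-torus. At $\mu=1$ it is a circle.

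Schwinte \cite{Schwinte} proved that $H+M/4\ge1/2$ on the unit sphere, with equality exactly on the sets $\Theta$ with $0\le\mu\le1$. Thus $\cE(\mu)=1/2-\mu/4$ in this range. By compactness, a sequence of unit vectors with $M(f)\to\mu$ and $\limsup H(f)\le\cE(\mu)$ must approach $\Theta$.

For $0<\mu<1$, we complete $u$ to an orthonormal basis of the span of $E_0,E_1,E_2$ by
\beq
v=\frac{\sqrt{2k}\,u'-E_2}{\sqrt{1+2k}},\qquad y=\frac{u'+\sqrt{2k}\,E_2}{\sqrt{1+2k}},\qquad\text{where}\quad u'=\sqrt{1-k}\,E_1-\sqrt k\,E_0 .
\eeq
From $bE_j=\sqrt j\,E_{j-1}-\gamma E_j$ and $b^\dagger E_j=\sqrt{j+1}\,E_{j+1}-\gamma E_j$, one finds
\beq\label{frame}
bu=\frac{-k\sqrt{2k}\,v-k\,y}{\sqrt{1+2k}},\qquad b^\dagger u=\frac{-k\sqrt{2k}\,v+(1+k)\,y}{\sqrt{1+2k}},\qquad \hn u=\mu u+\sigma v,
\eeq
with $\sigma^2=2k^2(1-k)(1+2k)$. A displacement away from $u$ is decomposed orthogonally as
\beq\label{decomp}
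\xi=\xi_u\,u+\xi_v\,v+\zeta\,y+\xi_\perp .
\eeq
The directions tangent to $\Theta$ are $\im\xi_u$ and $\im\xi_v$.

\section{A maximum principle for Husimi distributions}

Let $\psi$ be any normalized eigenstate of an $(N,M)$-block, with eigenvalue $\varepsilon$. Its Husimi distribution is
\beq
Q_\psi(\al)=e^{-|\al|^2}|\Psi(\al)|^2,\qquad \Psi(\al)=\la\psi|e^{\sum\al_na_n^\dagger}|0\ra .
\eeq
The function $\Psi$ is a polynomial in $\al_0,\ldots,\al_M$ that satisfies
\beq\label{PDE}
\sum\al_n\partial_n\Psi=N\Psi,\qquad\sum n\,\al_n\partial_n\Psi=M\Psi,\qquad\frac12\sum C_{nmkl}\,\al_k\al_l\,\partial_n\partial_m\Psi=\varepsilon\Psi .
\eeq
In particular, $Q_\psi$ is invariant under $\al\to e^{i\theta+i\eta\hn}\al$. Let $Q_{\max}$ be its largest value, and put
\beq
W(f)=\frac1N\log\frac{Q_\psi(\sqrt Nf)}{Q_{\max}}=\frac2N\log|\Psi(f)|-|f|^2+\text{const}.
\eeq
Homogeneity of $\Psi$ gives
\beq\label{radial}
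W(f)\le2\log|f|+1-|f|^2\le-(|f|-1)^2 .
\eeq

Take a real $C^2$ weight $\phi$ whose second-order Taylor term is at least $-K|\xi|^2$, with $K\ge0$. We claim that \emph{at every local maximum $g$ of $W+\phi$, the vector $p=g-\nabla\phi(g)$ has $p_n=0$ for $n>M$ and satisfies}
\beq\label{MP}
\la p,g\ra=1,\qquad\la p,\hn g\ra=\frac MN,\qquad\Big|H(p,g)-\frac{\varepsilon}{N^2}\Big|\le\frac{(1+K)|g|^2}{N}.
\eeq

To see this, note that stationarity means $\bar p_n=N^{-1}\partial_n\log\Psi(g)$. The first two equations in (\ref{PDE}) then give the first two relations. Next let $S_{nm}=N^{-1}\partial_n\partial_m\log\Psi(g)$. The second-order term of $W(g+\xi)$ is $\re\sum S_{nm}\xi_n\xi_m-|\xi|^2$, and at a maximum it cannot exceed $K|\xi|^2$. The phase of $\xi$ is arbitrary, so
\beq\label{Sbound}
\Big|\sum S_{nm}\xi_n\xi_m\Big|\le(1+K)|\xi|^2 .
\eeq
The last equation in (\ref{PDE}), divided by $N^2\Psi$, reads
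\beq
\frac{\varepsilon}{N^2}=H(p,g)+\frac\pi N\int\Big(\sum S_{nm}\bar\varphi_n\bar\varphi_m\Big)U_g^2\,d^2z .
\eeq
By (\ref{Sbound}), the bracket is at most $(1+K)/\pi$ in modulus. Since $\int|U_g|^2d^2z=|g|^2$, this proves (\ref{MP}).

The choice $\phi=0$ is already informative. At every local maximum $\al$ of the Husimi distribution of any eigenstate,
\beq\label{peaks}
|\al|^2=N,\qquad M(\al)=M,\qquad|H(\al)-\varepsilon|\le N .
\eeq
If $Z^\dagger\psi=0$, the same argument gives $Z(\al)=0$. This explains the exact agreement between classical charges and quantum numbers observed at the numerical maxima in \cite{CDEP}.

The use of exponential weights is modeled on Agmon's method \cite{Agmon}. An unweighted maximization idea also underlies the recent de Finetti theorems of \cite{argmax}.

\section{Phase-space localization of low-lying eigenstates}

As in \cite{CDEP}, we compare $Q_\psi/Q_{\max}$ pointwise with the squared distance $d(\al,\mathcal S)=\min_{\beta\in\mathcal S}|\al-\beta|^2$ to a set $\mathcal S$. (Averaging $d$ over the distribution would not be informative, because each empty mode adds a unit of vacuum noise.) The eigenstate enters our bounds only through
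\beq
\rho=1+\frac{\big(\varepsilon-N^2\cE(\mu)\big)_+}{N}.
\eeq
For $\mu\le1$ one has $\rho\le1+\Delta/N$, where $\Delta=\varepsilon-\varepsilon^{(N,M)}$ is the energy above the ladder state.

Our first result concerns $0<\mu<1$. \emph{For every positive $\kappa<1/(1+\sqrt\mu)$ there are $C,d_0>0$ such that, for all $N$, all eigenstates $\psi$ and all $\al$,}
\beq\label{main1}
Q_\psi(\al)\le Q_{\max}\exp\Big[C\rho-\kappa\min\big\{d(\al,\sqrt N\Theta),\,d_0N\big\}\Big].
\eeq
The proof is in Appendix~\ref{appTorus}. It also shows that every local maximum $\al$ of $Q_\psi$ obeys
\beq\label{twosided}
c\,\frac\Delta N-C\le\min_{\beta\in\sqrt N\Theta}\|\al-\beta\|^2\le C\Big(1+\frac\Delta N\Big).
\eeq
In this norm, the peaks stay at bounded distance from the torus if and only if $\Delta=O(N)$.

For the ladder state, the shape of the distribution can be found exactly. \emph{As $N\to\infty$, uniformly for bounded $\xi$ decomposed as in (\ref{decomp}),}
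\beq\label{profile}
\frac{Q_{\psi^N_M}(\sqrt Nu+\xi)}{Q_{\max}}\to\exp\Big[-2(\re\xi_u)^2-2(\re\xi_v)^2-\frac{(\re\zeta)^2+(1+2k)(\im\zeta)^2}{1+k}-|\xi_\perp|^2\Big],
\eeq
\emph{and the peak height satisfies}
\beq\label{height}
NQ_{\max}\to\frac1{2\pi k(1+k)\sqrt{2(1-k)}}.
\eeq
These formulas are derived in Appendix~\ref{appProfile}. Apart from the two modes tied to $N$ and $M$, one mode is squeezed and all others have the vacuum profile. The slowest decay is along $\re\zeta$. It shows that (\ref{main1}) fails for every $\kappa>1/(1+\sqrt\mu)$, so the threshold is optimal.

Many other states are localized on the same torus. Let $\mathsf p(j)$ be the number of partitions of $j$. We show in Appendix~\ref{appCount} that, \emph{for $4\le M\le N$ and integer $0\le j\le M/2$, the block contains at least $\mathsf p(j)$ orthogonal eigenstates with}
\beq\label{count}
Z^\dagger\psi=0,\qquad\Delta\le jN/2 .
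\eeq
Every fixed level above the ground state therefore has bounded $\rho$. Since $\mathsf p(5)=7$, the fifth excited level, used in \cite{CDEP} as an example of a delocalized state, has $\rho\le7/2$. Its distribution may have several maxima, as observed there, but they all stay within a bounded distance of one torus of size $\sqrt N$.

Large center-of-mass boosts can be included as well. Let $Z^\dagger\psi=0$, and let $\psi_m$ be the normalized state $Z^m\psi$, with $m\ge1$. Then $D(w)^{\otimes N}\psi=e^{-N|w|^2/2}\sum_m(\sqrt Nw)^m\psi_m/\sqrt{m!}$. Extracting one Fourier coefficient on the circle $|w|^2=m/N$, and using $m!\le e\sqrt m\,(m/e)^m$, gives
\beq
Q_{\psi_m}(\al)\le e\sqrt m\max_{|w|^2=m/N}Q_\psi\big(D(w)\al\big).
\eeq
Up to this prefactor, the Gaussian bound carries over to every rung of the ladder, around the three-dimensional set swept out by $\sqrt ND(w)\Theta$.

Our last result needs no knowledge of the eigenstates or of the classical minimizers. \emph{For every $\mu>0$ there are a compact set $\Sigma$ and a constant $C$, both independent of $N$, such that all eigenstates satisfy}
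\beq\label{main2}
Q_\psi(\al)\le Q_{\max}\exp\Big[\rho-\frac{d(\al,\sqrt N\Sigma)}C\Big]\qquad\text{\emph{for all} }\al.
\eeq
\emph{For $\mu\le1$ one can take $\Sigma=\Theta$. For $\mu>1$, $\Sigma$ is a surface with a Lipschitz parametrization by fewer than $20\mu+32$ real variables. For every $\mu$, the ground states have $\rho\le C$.} The bound is proved in Appendix~\ref{appGeneral}, and the statement about ground states in Appendix~\ref{appGround}. Hence non-ladder ground states, and all eigenstates within $O(N)$ of them in energy, are localized with bounded width.

\section{Conclusions}

We have proved that the localization found numerically in \cite{CDEP} holds throughout the low-lying LLL spectrum. For $M<N$, the ladder state and the levels above it share one torus and obey one Gaussian bound, whose rate is optimal. For $M>N$, the width remains bounded around a surface whose dimension is controlled by $M/N$ alone. The differences between ladder and non-ladder states seen in \cite{CDEP} are compatible with this, since those samples involve small $N$ and measure distances from a single torus.

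Some questions remain. We have not evaluated the constants $C$ and $d_0$, so (\ref{main1}) and (\ref{main2}) give no numerical information at a particular small $N$, unlike (\ref{peaks}) and (\ref{count}). The dimension bound for $\mu>1$ is probably far from optimal. One expects two-dimensional tori at generic $\mu$, but showing this requires control of the degeneracy of the classical multi-vortex minimizers, which our argument avoids.

\appendix

\section{Localization around the torus}\label{appTorus}

Here $0<\mu<1$. We begin with the Hermitian form
\beq
q(\xi)=\tfrac12\big\la u\otimes\xi+\xi\otimes u,\ \sB\,(u\otimes\xi+\xi\otimes u)\big\ra\ge0 .
\eeq
The operator $\sB$ commutes with $D(w)\otimes D(w)$, and its kernel is that of $(\partial_{z_1}-\partial_{z_2})^3$. To find the kernel of $q$, we undo the displacement, so that $u(z)=\sqrt{1-k}+\sqrt k\,z$. Then $q(\xi)=0$ means
\beq\label{kernel}
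u(z_2)\xi'''(z_1)-u(z_1)\xi'''(z_2)+3\sqrt k\,\big[\xi''(z_2)-\xi''(z_1)\big]=0 .
\eeq
Applying $\partial_{z_2}^2$ gives $u(z_1)\xi^{(5)}(z_2)=3\sqrt k\,\xi^{(4)}(z_2)$. As $u$ is not constant, this forces $\xi^{(4)}=0$. Equation (\ref{kernel}) then becomes $4\sqrt k\,(z_2-z_1)\xi'''=0$. In the original frame, the kernel of $q$ is therefore spanned by $E_0,E_1,E_2$.

On symmetric pairs, $\sB-\hat\ell/2$ is bounded. Together with $Z(u)=0$, this gives $q(\xi)=\frac14M(\xi)+O(|\xi|^2)$. Hence $q$ has discrete spectrum and a gap above its kernel. Combining the two facts,
\beq\label{coercive}
q(\xi)\ge c\|\xi_\perp\|^2 .
\eeq

Choose $d_0$ small enough that $d(f,\Theta)$ is smooth, with bounded second derivatives, where it is below $3d_0$. Let $\chi$ be smooth, with $\chi(s)=\kappa s$ for $s\le d_0$, $0\le\chi'\le\kappa$, and $\chi$ constant for $s\ge2d_0$. We use the weight $\phi(f)=\chi(d(f,\Theta))$.

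The function $W+\phi$ attains its maximum. Indeed, a maximizing sequence is bounded by (\ref{radial}) and has a weakly convergent subsequence. Both $\Psi(f)$ and $d(f,\Theta)-|f|^2$ are continuous along it. The remaining dependence on $|f|^2$ is decreasing because $\chi'<1$, so the weak limit $g$ is a maximizer. We shall prove that
\beq\label{goal}
\min_{\beta\in\Theta}\|g-\beta\|^2\le C\rho/N .
\eeq
This implies (\ref{main1}), because $W(f)+\phi(f)\le W(g)+\phi(g)\le\kappa\,d(g,\Theta)$. We may assume that $N$ is large, since bounded $N$ is covered by increasing $C$.

Suppose first that $d(g,\Theta)\ge2d_0$. Then $p=g$, and (\ref{MP}) gives $|g|=1$, $M(g)=\mu+O(1/N)$ and $H(g)\le\cE(\mu)+C\rho/N$. Since near-minimizers approach $\Theta$, this forces $\rho/N\ge c$, and (\ref{goal}) follows.

Otherwise, by symmetry, we may take $u$ to be the point of $\Theta$ nearest to $g$. Then
\beq
g=u+\xi,\qquad p=u+\tau\xi,\qquad\tau=1-\chi'\in[1-\kappa,1],
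\eeq
and both $\la u,\xi\ra$ and $\la\hn u,\xi\ra$ are real. The norm $\|\xi\|$ is finite because $p$ has finitely many components. The first two relations in (\ref{MP}) become
\beq
(1+\tau)\la u,\xi\ra=-\tau|\xi|^2,\qquad(1+\tau)\la\hn u,\xi\ra=-\tau M(\xi)+O(1/N).
\eeq
They give $\|\xi\|^2\le C(|\xi|+1/N)$, so $\|\xi\|$ is as small as we like for small $d_0$ and large $N$. They also give
\beq\label{uvsmall}
|\xi_u|+|\xi_v|\le C(\|\xi\|^2+1/N).
\eeq

For the energy relation, we use the two-body form of (\ref{Bdef}):
\beq\label{polar}
H(p,g)-\tfrac12\la p,g\ra^2+\tfrac14\la p,g\ra\la p,\hn g\ra=\tfrac12\la p\otimes p,\sB\,g\otimes g\ra+\tfrac14\la p,b^\dagger g\ra\la p,bg\ra .
\eeq
By (\ref{MP}), the real part of the left side is at most $C\rho/N$. Since $\sB\,u\otimes u=0$ and $0\le\sB\le\hn_1+\hn_2$, the first term on the right is $\tau q(\xi)+O(\|\xi\|^3)$. By (\ref{frame}) and (\ref{uvsmall}), up to errors $O(\|\xi\|^2+1/N)$,
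\beq
\la p,b^\dagger g\ra=\frac{\tau(1+k)\bar\zeta-k\zeta}{\sqrt{1+2k}},\qquad\la p,bg\ra=\frac{(1+k)\zeta-\tau k\bar\zeta}{\sqrt{1+2k}} .
\eeq
The real part of the product of these two expressions is
\beq
\frac{[\tau(1+k)-k]\,[1+k-\tau k]\,(\re\zeta)^2+[\tau(1+k)+k]\,[1+k+\tau k]\,(\im\zeta)^2}{1+2k}.
\eeq
This is at least $c|\zeta|^2$, because $\tau\ge1-\kappa>k/(1+k)$. It is here that the threshold on $\kappa$ enters. Combining this with (\ref{coercive}) and (\ref{uvsmall}), we obtain
\beq
c\|\xi\|^2\le C\rho/N+C'\|\xi\|^3,
\eeq
where $c$ and $C'$ do not depend on $d_0$. For small $d_0$, the cubic term is absorbed on the left, proving (\ref{goal}).

The same argument with $\tau=1$ applies to any local maximum $g$ of $W$, and gives the upper bound in (\ref{twosided}). For the lower bound, (\ref{peaks}) implies $H(g)+M(g)/4-1/2\ge(\Delta-3N/2)/N^2$. The left side is at most $C\|g-\beta\|^2$ for every $\beta\in\Theta$, since this smooth functional attains its minimum value zero on the unit sphere at $\beta$.

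\section{The profile of the ladder state}\label{appProfile}

Let $P$ project on the states of the $(N,M)$-block annihilated by $Z^\dagger$. Let $|\al_*\ra$ be the coherent state with $\al_*=\sqrt Nu$. The wavefunction $u(z)$ is $e^{-\gamma z}$ times a linear polynomial with two nonzero coefficients. Since $Z=\sum z_i$ and $Pe^{-\gamma Z}=P$, the vector $P|\al_*\ra$ is a nonzero multiple of (\ref{ladder}). Therefore
\beq\label{QK}
Q_{\psi^N_M}(\al)=\frac{|\mathcal K(\al)|^2}{\mathcal K(\al_*)},\qquad\mathcal K(\al)=\la\al|P|\al_*\ra .
\eeq
The vacuum projector of an oscillator is a Gaussian average of its displacement operators. Applying this to the center of mass gives
\beq\label{Kint}
\mathcal K(\al)=\frac N{4\pi^3}\int d\theta\,d\eta\,d^2w\;e^{-iN\theta-iM\eta-N|w|^2/2}\,\big\la\al\big|D(w)e^{i\theta+i\eta\hn}\al_*\big\ra ,
\eeq
where $\la\al|\beta\ra=\exp(\la\al,\beta\ra-|\al|^2/2-|\beta|^2/2)$ has modulus $e^{-|\al-\beta|^2/2}$.

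Set $\al=\al_*+\xi$, and rescale by $w=\omega/\sqrt N$, $\theta+\mu\eta=s/\sqrt N$ and $\eta=t/(\sigma\sqrt N)$. Since $\Theta$ is embedded,
\beq
|D(w)e^{i\theta+i\eta\hn}u-u|\ge c(|\theta|+|\eta|)-C|w| .
\eeq
For bounded $\xi$, the integrand is thus dominated by $Ce^{-c(s^2+t^2+|\omega|^2)}$. We may take the limit under the integral, uniformly in such $\xi$.

Now expand the group element to second order. The commutator of its two generators is linear in $b$ and $b^\dagger$, and has zero expectation value in $u$. Apart from an overall phase, the integrand therefore tends to
\beq
\exp\Big[-\tfrac12|\omega|^2-\tfrac12|X|^2+\la\xi,X\ra-\tfrac12|\xi|^2\Big],\qquad X=isu+itv+\omega b^\dagger u-\bar\omega\,bu .
\eeq
With $\omega=\omega_1+i\omega_2$, equation (\ref{frame}) gives
\beq
X=is\,u+it'v+\Big(\sqrt{1+2k}\,\omega_1+\frac{i\omega_2}{\sqrt{1+2k}}\Big)y,
\eeq
where $t'$ is $t$ shifted by a real multiple of $\omega_2$. The four Gaussian integrals factorize, and
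\beq
N|\mathcal K(\al_*+\xi)|\to\frac{\sqrt{1+2k}}{2\pi\sigma(1+k)}\exp\Big[-\frac{|\xi|^2}2-\frac12\re\Big(\xi_u^2+\xi_v^2-\frac k{1+k}\,\zeta^2\Big)\Big].
\eeq
Inserting this in (\ref{QK}) gives (\ref{profile}) and (\ref{height}), with $Q_{\psi^N_M}(\al_*)$ in place of $Q_{\max}$. By (\ref{twosided}) and symmetry, $Q_{\max}$ is attained at bounded $\xi$. The limiting profile never exceeds 1, so $Q_{\max}/Q_{\psi^N_M}(\al_*)\to1$.

\section{Counting the low-lying levels}\label{appCount}

Let $V_{M,j}$ be spanned by the Fock states of the $(N,M)$-block with at least $M-j$ particles outside mode 0. For $i\le M/2$, there are $\mathsf p(i)$ partitions of $M$ into exactly $M-i$ parts. Hence $\dim V_{M,j}=\sum_{i\le j}\mathsf p(i)$.

The wavefunctions in $V_{M,j}$ are the symmetric homogeneous polynomials of degree $M$ that vanish when all but $M-j-1$ variables are set to zero. Here $M-j-1\ge1$. The kernel of $P_{\rm cm}$ consists of multiples of $\sum z_i$. If $(\sum z_i)F\in V_{M,j}$, then $F$ vanishes on the same subspaces, so $F\in V_{M-1,j-1}$. It follows that
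\beq
\dim P_{\rm cm}V_{M,j}\ge\sum_{i\le j}\mathsf p(i)-\sum_{i\le j-1}\mathsf p(i)=\mathsf p(j).
\eeq

On the unsymmetrized $N$-particle space, consider $A=\sB_{12}+\sB_{34}+\cdots$, a sum over $\lfloor N/2\rfloor$ disjoint pairs. A monomial $\prod z_i^{n_i}$ occurring in $V_{M,j}$ has $\sum(n_i-1)_+\le j$. Its first pair has $\ell\le n_1+n_2$, and
\beq
(n_1+n_2-2)_+\le(n_1-1)_++(n_2-1)_+ .
\eeq
The same holds for the other pairs. Thus $V_{M,j}$ lies in the spectral subspace $A\le j/2$. So does $P_{\rm cm}V_{M,j}$, since $P_{\rm cm}$ commutes with $A$. In any symmetric state, $\la B\ra=\binom N2\la A\ra/\lfloor N/2\rfloor\le N\la A\ra$. On the kernel of $Z^\dagger$ we have $B=\cH-\varepsilon^{(N,M)}$, and the min-max principle gives (\ref{count}).

\section{Localization at arbitrary angular momentum}\label{appGeneral}

\subsection{Two properties of the classical energy}

For $|f|=1$ one has $\int|z|^2|U_f|^2d^2z=1+M(f)$. Take $R^2=3(1+M(f))$, so that $\int(R^2-|z|^2)_+|U_f|^2d^2z\ge2R^2/3$. The Cauchy--Schwarz inequality then gives the familiar Thomas--Fermi bound
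\beq\label{TF}
H(f)\ge\frac4{9(1+M(f))}.
\eeq

We also need, for $\mu'$ near $\mu$,
\beq\label{Lip}
\cE(\mu')\ge\cE(\mu)-C|\mu'-\mu| .
\eeq
Let $f$ be a minimizer for $\mu'$. There is nothing to prove unless $M(f)>\mu$. In that case put $g=f+w\be_0$, and consider $M(g)-M(f)|g|^2$ and $H(g)-H(f)|g|^4$. The part of each that is linear in $(w,\bar w)$ is nonpositive on a closed half-plane, and two such half-planes share a ray. For small $w$ on this ray, $M(g/|g|)\le M(f)-c|w|^2$ and $H(g/|g|)\le H(f)+C|w|^2$. Choosing $c|w|^2=M(f)-\mu$ proves (\ref{Lip}).

Now fix a point $f$ with $W(f)>-\infty$, and set
\beq
\delta=\rho/N-W(f)\ge1/N .
\eeq
The bound (\ref{main2}) is equivalent to $d(f,\Sigma)\le C\delta$. For any bounded $\Sigma$, this follows from (\ref{radial}) unless $\delta$ is small, which we now assume. For $\mu<1$ and $\Sigma=\Theta$, it then follows from (\ref{main1}). The construction below works for every $\mu$.

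\subsection{A nearby configuration of low energy}

Let $g$ maximize $W(g)-\|g-f\|_-^2$. A maximum exists, since this function is a strongly concave quadratic plus a multiple of $\log|\Psi|$, which involves finitely many variables. Comparing with its value at $f$ gives $\|g-f\|_-^2\le\delta$. In (\ref{MP}) we have $p-g=(1+\hn)^{-1}(g-f)$, so $\|p-g\|^2\le\delta$.

The real parts of $\la p,g\ra$, $\la p,\hn g\ra$ and $H(p,g)$ are symmetric under $p\leftrightarrow g$. They therefore differ by $O(\|p-g\|^2)$ from their values at the midpoint $(p+g)/2$. Normalizing the midpoint, we get a vector $m$ with
\beq\label{mid}
|m|=1,\qquad\mu'\equiv M(m)=\mu+O(\delta),\qquad H(m)\le\cE(\mu)+C\delta,\qquad\|m-f\|_-^2\le C\delta .
\eeq

\subsection{An approximately stationary configuration}

We next use a penalization in the manner of Ekeland \cite{Ekeland}. Put $\epsilon=1/[30(1+\mu)]$, and let $x$ minimize $H(x)+\epsilon|x-m|^2$ subject to $|x|=1$ and $M(x)\le\mu'$. By (\ref{Lip}) and (\ref{mid}),
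\beq\label{xclose}
|x-m|^2\le C\delta,\qquad H(x)=\cE(\mu)+O(\delta).
\eeq
Define $J=\lceil10\mu\rceil+10$, $L=J+3$ and $t_0=2L(1+\mu)$. We claim that $M(x)=\mu'$, and that for some $t\in[0,t_0]$ and $\nu\in[0,L]$,
\beq\label{resid}
r\equiv t\nabla H(x)+(\hn-\nu)x\quad\text{satisfies}\quad|r|^2\le C\delta .
\eeq

If $M(x)=\mu'$ and $x$ occupies a single mode, take $t=0$ and $\nu=\mu'$. In all other cases the active constraints have independent gradients, so there are Lagrange multipliers with
\beq\label{EL}
\nabla H(x)+\epsilon(x-m)+\Omega\hn x=\lambda x,\qquad\Omega\ge0,
\eeq
and $\Omega=0$ if $M(x)<\mu'$. Pairing with $x$ gives $\lambda\ge2H(x)$. For $\xi$ orthogonal to $x$ and $\hn x$, the second-order condition for a minimum, averaged over $\xi$ and $i\xi$, reads
\beq
4\pi\int|U_x|^2|U_\xi|^2d^2z+\Omega M(\xi)\ge(\lambda-\epsilon)|\xi|^2 .
\eeq
Sum this over $J$ orthonormal such vectors in the span of $\be_0,\ldots,\be_{J+1}$. We have $\sum|U_\xi|^2\le1/\pi$ and $\sum M(\xi)\le2+\cdots+(J+1)=JL/2$, so
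\beq
\lambda\le\frac{\Omega L}2+\frac4J+\epsilon .
\eeq
For small $\delta$, (\ref{TF}) gives
\beq
\frac4J+\epsilon\le\frac{13}{30(1+\mu)}\le\frac4{9(1+\mu')}\le\frac\lambda2 .
\eeq
Hence $\lambda\le\Omega L$ and $\Omega\ge1/t_0$. In particular $M(x)=\mu'$. Dividing (\ref{EL}) by $\Omega$ yields (\ref{resid}).

\subsection{Closeness in the ordinary norm}

So far we know that $\|f-x\|_-^2\le C\delta$. We now show that
\beq\label{strong}
|f-x|^2\le C\delta .
\eeq
Fix a cutoff $\Lambda$, and split vectors as $\xi=\xi_<+\xi_>$ into the modes $n\le\Lambda$ and $n>\Lambda$. Take the weight $\phi(x+\xi)=\frac12|\xi_>|^2-\frac12|\xi_<|^2$. As before, $W+\phi$ attains its maximum at some $g=x+\xi$. There $p=x+T\xi$, with $T\xi=\frac32\xi_<+\frac12\xi_>$. The norm $\|\xi\|$ is finite, and $\la p,g\ra=1$ implies $|\xi|\le5$.

Let $G(p,g)=tH(p,g)+\la p,(\hn-\nu)g\ra$. From (\ref{MP}), (\ref{xclose}) and $M(x)=\mu'$, we get $\re G(p,g)\le G(x,x)+C\delta$. On the other hand, expansion around $x$ gives
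\beq
\re G(p,g)=G(x,x)+\re\la r,(1+T)\xi\ra+\la T\xi,\hn\xi\ra+O(|\xi|^2).
\eeq
It follows that $\Lambda|\xi_>|^2\le M(\xi)\le C_1(\delta+|\xi|^2)$, with $C_1$ independent of $\Lambda$. Choose $\Lambda\ge2C_1$. Then $|\xi_>|^2\le\delta+|\xi_<|^2$, that is, $\phi(g)\le\delta/2$. Since $W(f)+\phi(f)\le\phi(g)$,
\beq
|(f-x)_>|^2\le|(f-x)_<|^2+3\delta .
\eeq
Finally $|(f-x)_<|^2\le(1+\Lambda)\|f-x\|_-^2$, which proves (\ref{strong}).

\subsection{The surface}

We eliminate the high modes by a convex Lyapunov--Schmidt reduction \cite{Amann}. Let $a$ be supported on $n\le L$ with $|a|\le1$, and let $t\in[0,t_0]$ and $\nu\in[0,L]$. Define $F(a,t,\nu)$ as the minimizer of $tH(a+h)+\la h,(\hn-\nu)h\ra$ over vectors $h$ supported on $n>L$. Since $H$ is convex and $n-\nu\ge1$ on these modes, the minimizer exists and is unique. The gradient $\Gamma$ of this functional obeys $\re\la h-h',\Gamma(h)-\Gamma(h')\ra\ge|h-h'|^2$, and so
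\beq\label{mono}
|h-F(a,t,\nu)|\le|\Gamma(h)| .
\eeq
Taking $h=0$ shows that $F$ is bounded. Taking $h=F(a',t',\nu')$ then shows that $F$ is Lipschitz. We define
\beq
\Sigma=\{a+F(a,t,\nu)\}.
\eeq
This set depends only on $\mu$, and has $2L+4<20\mu+32$ real parameters. Now apply (\ref{mono}) with $a+h=x$ and with $t,\nu$ from (\ref{resid}). It gives $d(x,\Sigma)\le|r|^2\le C\delta$. Together with (\ref{strong}), this proves (\ref{main2}).

It remains to show that $\Sigma$ can be replaced by the circle $\Theta$ at $\mu=1$. For small $\delta$, the near-minimizer $x$ is close to $\Theta$. Up to a phase, $x=(1-|\xi|^2)^{1/2}\be_1+\xi$ with small $\xi\perp\be_1$, and
\beq
H(x)+\frac{M(x)-3}8=\frac38\big(|\xi_0|^2+|\xi_2|^2\big)+\frac{\re(\xi_0\xi_2)}{\sqrt2}+\sum_{n\ge3}\Big(\frac{n+1}{2^n}+\frac{n-5}8\Big)|\xi_n|^2+O(|\xi|^3).
\eeq
The left side is $O(\delta)$. The quadratic form on the right is at least $c|\xi|^2$, because $3/8>1/(2\sqrt2)$ and the coefficients in the sum are at least $3/16$. Thus $d(x,\Theta)\le C\delta$.

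\section{The ground state energy}\label{appGround}

We show that the lowest eigenvalue in the block is at most $N^2\cE(\mu)+CN$. The operator $Z$ is injective and commutes with $\cH$, so it suffices to find a trial state in any $(N,M')$-block with $M'\le M$.

Let $x$ be a minimizer of (\ref{Emu}). The multiplier argument of Appendix~\ref{appGeneral}, with $\epsilon=0$ and $\mu'=\mu$, shows that $M(x)=\mu$. If $x$ occupies a single mode, $x^{\otimes N}$ is a suitable trial state. Otherwise $\nabla H(x)+\Omega\hn x=\lambda x$ with $\Omega>0$. Then $|\hn x|$ is finite, so the probability distribution $|x_n|^2$ has finite nonzero variance.

Let $\Phi(\eta)=\sum|x_n|^2e^{in\eta}$ be the characteristic function of this distribution, and let $h$ be its maximal lattice span. Choose $M'\in(M-h,M]$ in the lattice supporting the $N$-fold convolution. The trial state is the projection of $x^{\otimes N}$ on angular momentum $M'$. By the local limit theorem for lattice distributions with finite variance \cite{GK}, its squared norm satisfies, for large $N$,
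\beq
\mathcal N=\int_{-\pi}^{\pi}\frac{d\eta}{2\pi}\,e^{-iM'\eta}\Phi^N\ge\frac c{\sqrt N}.
\eeq
Its energy is
\beq
\frac{N(N-1)}{\mathcal N}\int_{-\pi}^\pi\frac{d\eta}{2\pi}\,e^{-iM'\eta}\,\Phi^{N-2}\,H(e^{-i\eta\hn}x,x).
\eeq
Write $e^{-i\eta\hn}x=\bar\Phi x+\xi$, where $\xi\perp x$ and $|\xi|^2=1-|\Phi|^2$. The stationarity equation gives
\beq
H(e^{-i\eta\hn}x,x)=\Phi^2\cE(\mu)+\Omega\Phi\,(i\Phi'+\mu\Phi)+H(\xi,x),\qquad|H(\xi,x)|\le1-|\Phi|^2 .
\eeq
After an integration by parts, the first two terms contribute $N(N-1)[\cE(\mu)+\Omega(\mu-M'/N)]=N^2\cE(\mu)+O(N)$. The function $1-|\Phi|^2$ is comparable to the squared distance from $\eta$ to $(2\pi/h)\mathbb Z$, so $\int(1-|\Phi|^2)|\Phi|^{N-2}d\eta=O(N^{-3/2})$. The last term therefore contributes $O(N)$, which proves $\rho\le C$ for ground states.

\end{document}
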